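\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\opt}{\textsf{OPT}}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\types}{\mathbf{t}}

\title{A Simple Analysis of Unbiased Estimators for\\ (Fractional) Online Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online stochastic matching models the allocation of display advertisements when the distribution of the impressions is known. Tang, Wu, and Wu (STOC 2022) studied its vertex-weighted fractional version through algorithms called unbiased estimators. They obtained competitive ratios of $0.731$ for i.i.d.\ arrivals and $0.718$ for non i.i.d.\ arrivals, which become $0.704$ and $0.666$ after rounding by online correlated selection. They also showed that their non i.i.d.\ algorithm is the best subset-resampling estimator.

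We give short proofs of all these statements. For i.i.d.\ arrivals, a new distribution of window lengths makes the second moment of a vertex's load telescope. This gives the fractional ratio $1-1/\sqrt{14}>0.732$ for every number of arrivals. For non i.i.d.\ arrivals, one coupling compares the load with a Poisson sum. It replaces the polytope argument, the splitting of vertices, and the simulation in the original proof, and it identifies the exact fractional ratio as $1-e^{-\gamma}/2>0.719$, where $\gamma$ is Euler's constant.
\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}, one side of a graph is given and the other side arrives one vertex at a time. Each arrival must be matched or discarded at once. Against an adversary the optimal competitive ratio is $1-1/e$, even with weights on the offline vertices~\cite{AGKM}. Feldman et al.~\cite{FMMM} showed that better ratios are possible when the arrivals are drawn i.i.d.\ from a known distribution, and their result was improved and extended in~\cite{MGS,JL,HS}.

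Tang, Wu, and Wu~\cite{TWW} considered fractional matchings and allowed each arrival to have its own distribution. Their algorithms match an edge to the extent of its conditional probability of being in the offline optimum. They round the result with the online correlated selection (OCS) of Gao et al.~\cite{Gao}. Their paper has two main theorems, one for i.i.d.\ arrivals and one for non i.i.d.\ arrivals (Theorems~5.1 and~6.1 in the arXiv version), and each has a long proof of its own.

\subsection{Our Results}

We reprove both theorems, with slightly better fractional ratios; see Table~\ref{tab:results}. No result of~\cite{TWW} is assumed. We use only textbook facts on Poisson processes and, for the rounded algorithms, the same OCS guarantee as~\cite{TWW}. The numerical work consists of evaluating one explicit function at twenty points.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
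\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{Tang, Wu, and Wu~\cite{TWW}} & \multicolumn{2}{c|}{This paper}\\
Arrival & Fractional & With OCS & Fractional & With OCS\\
\hline
I.I.D. & $0.731$ & $0.704$ & $1-1/\sqrt{14}\approx0.7327$ & $0.704$\\
Non I.I.D. & $0.718$ & $0.666$ & $1-e^{-\gamma}/2\approx0.7193$ & $0.666$\\
\hline
\end{tabular}
\caption{Competitive ratios of unbiased estimators on vertex-weighted graphs.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}

As in~\cite{TWW}, we fix an offline vertex and study its \emph{load} $y$, the total fraction sent to it. The mean $\mu$ of the load is prescribed, and we need a lower bound on $\E[f(y)]$ for two concave functions $f$.

\paragraph{Windows That Telescope.}
For i.i.d.\ arrivals we keep the plan of~\cite{TWW}: condition on a window of recent arrivals, average over its length, and bound $\E[y^2]$. The original proof expands this moment in auxiliary conditional probabilities, evaluates the coefficients up to $o(1)$ terms, and bounds what remains by a sign check and Jensen's inequality. We change the distribution of the length so that every cross term can be charged to the square terms through a one-line inequality. The sum then telescopes to $\E[y^2]\le\mu+\frac27\mu^2$, with no error term.

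\paragraph{One Coupling in Place of an Extremal Analysis.}
For non i.i.d.\ arrivals, the original proof searches for the worst instance. It reduces to permutation rules through the extreme points of a polytope from~\cite{GKS}, refines the types, splits the online vertices repeatedly, and estimates the limit by simulation on a grid of values of $\mu$. We compare an arbitrary instance with the limit directly. We generate the types from a Poisson process and define a sum $\hat Z$ over the same process, whose distribution depends only on $\mu$. A tangent line of $f$ then shows that $\E[f(y)]\ge\E[f(\hat Z)]$. The worst case is $\mu=1$, where $\hat Z$ has the classical Dickman distribution.

\subsection{Paper Organization}

Section~\ref{sec:prelim} defines the model and the estimators, and Section~\ref{sec:moment} converts a second moment bound into competitive ratios. Sections~\ref{sec:iid} and~\ref{sec:noniid} prove the i.i.d.\ and non i.i.d.\ theorems. Appendix~\ref{app:num} contains the numerical estimates for the rounded algorithms.

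\subsection{Related Work}

Other algorithms now achieve better integral ratios. Huang, Shu, and Yan~\cite{HSY} obtained $0.716$ for Poisson arrivals, and hence asymptotically for i.i.d.\ arrivals. Chen, Huang, and Sun~\cite{CHS} obtained $0.69$ for non i.i.d.\ arrivals. Recently, D\"utting, Feldman, and Molina~\cite{DFM} proved that $1-e^{1-e}\approx0.8206$ is the optimal ratio for unweighted Poisson arrivals, through a duality between matching and scheduling. Their guarantee holds vertex by vertex and transfers to $n$ i.i.d.\ arrivals with a loss of $O(n^{-1/2})$, so for large $n$ it is much better than ours. These works do not establish the two theorems about unbiased estimators, for which we know of no proof other than the original one.

From~\cite{TWW} we take the estimators, the vertex-by-vertex analysis, identity~\eqref{eq:intersect}, the use of quadratic lower bounds, and the idea that the worst optimum picks the last neighbor. The closest precedent for Lemma~\ref{lem:coupling} outside~\cite{TWW} is the converse Jensen inequality of Huang and Shu~\cite{HS}. It has the same extremal profile, but it bounds a sum of convex functions of the individual fractions under Poisson arrivals, whereas we bound a convex function of their sum. Comparing a selection rule with the rule that picks the highest score is familiar from reduced-form auctions~\cite{Border}. Representing a random variable as the largest point of a Poisson process is standard in extreme value theory~\cite{Resnick}.

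\section{Preliminaries}\label{sec:prelim}

\paragraph{Online Stochastic Matching.}
There is a finite set $L$ of offline vertices with weights $w_u\ge0$, and online vertices $v_1,\dots,v_n$, indexed in their fixed order of arrival. The \emph{type} $t_j\subseteq L$ is the neighborhood of $v_j$ and is revealed when $v_j$ arrives. The types are independent and have known distributions. We write $\types_S=(t_i)_{i\in S}$.

Let $\opt$ be a maximum-weight matching of the realized graph, with ties broken by a fixed, possibly randomized rule. For i.i.d.\ arrivals we need the rule to be symmetric, as does~\cite{TWW}. We ensure this by shuffling the online vertices uniformly before computing the matching.

\subsection{Unbiased Estimators}

When $v_j$ arrives, a fractional algorithm chooses numbers $x_{u,j}\ge0$, supported on $u\in t_j$, with $\sum_u x_{u,j}\le1$. The load of $u$ is $y_u=\sum_jx_{u,j}$, and the algorithm earns $\sum_uw_u\min(y_u,1)$. It is an \emph{unbiased estimator} if $\E[x_{u,j}]=\Pr[(u,v_j)\in\opt]$ for all $u$ and $j$.

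For $S\subseteq[n]$, define
\[
X^S_{u,j}=\Pr\left[(u,v_j)\in\opt\mid\types_S\right].
\]
If $j\in S\subseteq[j]$, these numbers are known when $v_j$ arrives, are supported on $t_j$, sum over $u$ to at most $1$, and have the required means. Choosing such a set $I_j$ for each $j$ and putting $x_{u,j}=X^{I_j}_{u,j}$ gives a \emph{subset-resampling estimator}. These estimators and their convex combinations are unbiased. The \emph{independent estimator} takes $I_j=\{j\}$.

\subsection{Rounding via Online Correlated Selection}

Let
\[
\psi(y)=y+\frac{y^2}{2}+\frac{4-2\sqrt3}{3}\,y^3,\qquad q(y)=e^{-\psi(y)},\qquad p(y)=1-q(y).
\]

\begin{theorem}[Gao et al.~{\cite[Theorem 6]{Gao}}]\label{thm:ocs}
There is a randomized online procedure that, given a fixed sequence of probability vectors $(x_{u,j})_u$ one at a time, selects an element in the support of each vector, and selects every element $u$ at least once with probability at least $p(\sum_jx_{u,j})$.
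\end{theorem}

To round a fractional algorithm, give any unused mass to a dummy element, and match $v_j$ to the selected vertex if it is free. Conditioned on the types, $u$ is then matched with probability at least $p(y_u)$. For $y\ge0$ we have $\psi''\le1+2y\le(\psi')^2$, so $q''=((\psi')^2-\psi'')q\ge0$. Hence $p$, like $\min(y,1)$, is concave, nondecreasing, $1$-Lipschitz, and zero at $0$.

\subsection{Competitive Ratio}

The expected weight of $\opt$ is $\sum_uw_u\mu_u$, where $\mu_u$ is the probability that $\opt$ matches $u$. Every unbiased estimator has $\E[y_u]=\mu_u$. A competitive ratio of $\Gamma$ therefore follows from
\begin{equation}\label{eq:goal}
\E[f(y_u)]\ge\Gamma\mu_u\qquad\text{for all }u\in L,
\end{equation}
where $f(y)=\min(y,1)$ for the fractional algorithm and $f=p$ for the rounded one.

From now on we fix $u$ and drop it from the notation. Let $J$ be the index of its partner in $\opt$, with $J=\perp$ if there is none. Thus $X^S_j=\Pr[J=j\mid\types_S]$ and $\mu=\Pr[J\ne\perp]$.

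\section{From Second Moment to Competitive Ratio}\label{sec:moment}

\begin{lemma}\label{lem:moment}
Let $y\ge0$ be a random variable with $\E[y]=\mu\le1$ and $\E[y^2]\le\mu+\frac27\mu^2$. Then
\[
\E[\min(y,1)]\ge\left(1-1/\sqrt{14}\right)\mu\qquad\text{and}\qquad\E[p(y)]\ge0.704\,\mu.
\]
\end{lemma}

\begin{proof}
The first bound is Scarf's argument~\cite{Scarf}. Put $s=\sqrt{2/7}$. Since $2s\ge1$,
\[
\left(\E|y-1|\right)^2\le\E[(y-1)^2]\le1-\mu+s^2\mu^2\le(1-\mu+s\mu)^2.
\]
As $\min(y,1)=\frac12(1+y-|y-1|)$, this gives $\E[\min(y,1)]\ge(1-s/2)\mu$.

For the second bound, Lemma~\ref{lem:quad} shows that $p(y)$ is at least $-0.031+1.185y-0.35y^2$ and at least $y-0.27y^2$. Taking expectations,
\[
\E[p(y)]\ge0.704\mu+0.1(1-\mu)(\mu-0.31)\qquad\text{and}\qquad\E[p(y)]\ge\left(0.73-\tfrac{0.54}{7}\mu\right)\mu.
\]
Use the former when $\mu\ge0.31$ and the latter otherwise.
\end{proof}

\section{I.I.D. Arrivals}\label{sec:iid}

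\begin{theorem}\label{thm:iid}
For every number of i.i.d.\ arrivals, there is an unbiased estimator for vertex-weighted fractional online stochastic matching with competitive ratio at least $1-1/\sqrt{14}>0.732$. Its rounding by OCS is $0.704$-competitive.
\end{theorem}

\subsection{Our Algorithm}

Let $\alpha=4/5$. Let $K\in[n]$ be a random length whose tail probabilities $G_\ell=\Pr[K\ge\ell]$ are given by
\begin{equation}\label{eq:G}
G_1=1,\qquad G_{\ell+1}=\frac{n-\ell+1}{n-\ell+1+\alpha}\,G_\ell\quad(1\le\ell<n).
\end{equation}
For large $n$, this is roughly $G_\ell=(1-\ell/n)^\alpha$. The \emph{window} of $v_j$ is $I_j=\{i\in[j]:i>j-K\}$. The algorithm averages over the length:
\[
x_j=\E_K\left[X_j^{I_j}\right].
\]
This is a convex combination of subset-resampling estimators, so it is unbiased. By~\eqref{eq:goal} and Lemma~\ref{lem:moment}, Theorem~\ref{thm:iid} follows from the next lemma.

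\begin{lemma}\label{lem:variance}
The load under this estimator satisfies $\E[y^2]\le\mu+\frac27\mu^2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:variance}}

\paragraph{Products of Two Estimators.}
Given $\types_{S\cap T}$, the variables $X_j^S$ and $X_k^T$ are independent, with means $X_j^{S\cap T}$ and $X_k^{S\cap T}$. Hence
\begin{equation}\label{eq:intersect}
\E\left[X_j^SX_k^T\right]=\E\left[X_j^{S\cap T}X_k^{S\cap T}\right].
\end{equation}
By symmetry, $X_j^\emptyset=\mu/n$. Also by symmetry, for $|S|=\ell$, $j\in S$ and $k\notin S$, the nonnegative numbers
\[
d_\ell=\E\left[(X_j^S)^2\right]\qquad\text{and}\qquad c_\ell=\E\left[X_j^SX_k^S\right]
\]
depend only on $\ell$; we set $c_n=0$. Since $u$ has at most one partner, $X_j^S+\sum_{k\notin S}X_k^S\le1$. Multiplying by $X_j^S$ and taking expectations gives
\begin{equation}\label{eq:charge}
d_\ell+(n-\ell)c_\ell\le\mu/n.
\end{equation}

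\paragraph{Counting the Overlaps.}
Let $K'$ be an independent copy of $K$, with windows $I'_k$. Then $\E[y^2]=\sum_{j,k}\E[X_j^{I_j}X_k^{I'_k}]$, where the expectations are over the types and both lengths. For $j\le k$, the set $I_j\cap I'_k$ is empty or is an interval ending at $j$. It has at least $\ell\ge1$ elements exactly when
\[
j\ge\ell,\qquad K\ge\ell,\qquad K'\ge\ell+k-j.
\]
Let $a_\ell$ be the expected number of pairs $j=k$ for which this happens, and $b_\ell$ the expected number of pairs $j<k$. Set $a_{n+1}=b_{n+1}=0$. Grouping the pairs by $r=\ell+k-j$, we obtain for $\ell\in[n]$
\begin{equation}\label{eq:ab}
a_\ell=(n-\ell+1)G_\ell^2,\qquad b_\ell=G_\ell\sum_{r=\ell+1}^n(n-r+1)G_r=\frac{n-\ell}{2+\alpha}\,a_\ell.
\end{equation}
The last equality is a telescoping sum, since~\eqref{eq:G} gives
\[
(2+\alpha)(n-r+1)G_r=(n-r+1)(n-r+2)G_{r-1}-(n-r)(n-r+1)G_r.
\]

Write $\Delta_\ell=a_\ell-a_{\ell+1}\ge0$. We claim that
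\begin{equation}\label{eq:balance}
2(b_\ell-b_{\ell+1})\le(n-\ell)\Delta_\ell.
\end{equation}
Both sides vanish for $\ell=n$. Otherwise, put $m=n-\ell$. By~\eqref{eq:G} and~\eqref{eq:ab},
\[
\frac{a_\ell}{a_{\ell+1}}=\frac{(m+1+\alpha)^2}{m(m+1)}\ge1+\frac{1+2\alpha}{m}.
\]
Thus $\alpha m\Delta_\ell\ge\alpha(1+2\alpha)a_{\ell+1}\ge2a_{\ell+1}$. It follows that $2(b_\ell-b_{\ell+1})=2(m\Delta_\ell+a_{\ell+1})/(2+\alpha)\le m\Delta_\ell$, as claimed.

\paragraph{Summary.}
Sort the terms of $\E[y^2]$ by the size of the overlap and apply~\eqref{eq:intersect}. In expectation, $n(n-1)-2b_1=\frac{\alpha}{2+\alpha}n(n-1)$ ordered pairs have an empty overlap. Using~\eqref{eq:balance}, then~\eqref{eq:charge} and $\sum_\ell\Delta_\ell=a_1=n$,
\begin{align*}
\E[y^2]&=\sum_{\ell=1}^n\Big(\Delta_\ell d_\ell+2(b_\ell-b_{\ell+1})c_\ell\Big)+\frac{\alpha}{2+\alpha}\,n(n-1)\,\frac{\mu^2}{n^2}\\
&\le\sum_{\ell=1}^n\Delta_\ell\big(d_\ell+(n-\ell)c_\ell\big)+\frac{\alpha}{2+\alpha}\mu^2
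\ \le\ \mu+\frac27\mu^2.\tag*{\qedsymbol}
\end{align*}

\section{Non I.I.D. Arrivals}\label{sec:noniid}

\begin{theorem}\label{thm:noniid}
For vertex-weighted fractional online stochastic matching with non i.i.d.\ arrivals, the competitive ratio of the independent estimator is exactly $1-e^{-\gamma}/2>0.719$. Its rounding by OCS is $0.666$-competitive. No subset-resampling estimator, and no convex combination of them, has a better fractional ratio, or satisfies~\eqref{eq:goal} for $f=p$ with a better constant.
\end{theorem}

For the rounded algorithms, optimality thus refers to the guarantee supplied by Theorem~\ref{thm:ocs}, as it does in the proof in~\cite{TWW}.

\subsection{The Scale-Invariant Poisson Process}

Let $\Pi$ be a Poisson process on $(0,1)$ with intensity $dz/z$. It has no point in $(a,b)$ with probability $a/b$. Hence its largest point below $b$ is uniform on $(0,b)$, independently of the points above $b$. Let $Z_\mu$ be the sum of the points that exceed $1-\mu$, and let $Z=Z_1$ be the sum of all points. Note that $\E[Z_\mu]=\mu$. We use two classical facts.

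\begin{fact}[{\cite[Theorems 4.1 and 5.1]{LP}}]\label{fact:poisson}
Let $N$ be a Poisson process with a $\sigma$-finite intensity measure $\Lambda$. Its image under a measurable map is a Poisson process. It also satisfies the Mecke formula
\[
\E\sum_{z\in N}\varphi(z,N)=\int\E\big[\varphi(z,N\cup\{z\})\big]\,\Lambda(dz)
\]
for every measurable $\varphi$ with $\E\sum_{z\in N}|\varphi(z,N)|<\infty$.
\end{fact}

\begin{fact}[Dickman distribution; see~\cite{Arratia,ABT}]\label{fact:dickman}
The sum $Z$ has density $e^{-\gamma}\rho$ on $(0,\infty)$. The Dickman function $\rho$ is nonincreasing, equals $1$ on $[0,1]$, and equals $1-\ln y$ on $[1,2]$.
\end{fact}

In the next two lemmas, $g$ is a convex Lipschitz function on $[0,\infty)$ and $g'$ is its right derivative.

\subsection{The Coupling}

\begin{lemma}\label{lem:coupling}
Let $x_j=\Pr[J=j\mid t_j]$ and $y=\sum_jx_j$. Then $\E[g(y)]\le\E[g(Z_\mu)]$.
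\end{lemma}

\begin{proof}
Since $g(\hat Z)\ge g(y)+g'(y)(\hat Z-y)$, it suffices to construct, jointly with $y$, a copy $\hat Z$ of $Z_\mu$ such that $\E[g'(y)\,y]\le\E[g'(y)\,\hat Z]$.

\emph{Types.} Take independent copies $\Pi_1,\dots,\Pi_n$ of $\Pi$. The largest point $U_j$ of $\Pi_j$ is uniform on $(0,1)$. List the types of $v_j$ in nondecreasing order of $x_j$, and generate $t_j$ from $U_j$ by inverse transform sampling. Then $x_j$ is a nondecreasing step function of $U_j$. By independence and convexity, so is $h_j(U_j)$, where
\[
h_j(z)=\E[g'(y)\mid U_j=z].
\]

\emph{Scores.} Give each point $z\in\Pi_j$ the \emph{score} $s_j(z)=h_j(z)+\varepsilon z$. Here $\varepsilon>0$ only breaks ties: we take it smaller than the distance between any two distinct values of $h_1,\dots,h_n$. The highest score is $M=\max_js_j(U_j)$. It is attained by an almost surely unique index, which we say \emph{wins}. The distribution function $F$ of $M$ is continuous, so $V=F(M)$ is uniform on $(0,1)$. By the choice of $\varepsilon$, the value $H=\max_jh_j(U_j)$ is attained by the winner and is a nondecreasing function of $M$.

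\emph{Sizes.} Give each point $z\in\Pi_j$ the \emph{size}
\begin{equation}\label{eq:size}
\sigma_j(z)=F(s_j(z))=\prod_{i=1}^n\Pr[s_i(U_i)\le s_j(z)]=z\cdot\Pr[j\text{ wins}\mid U_j=z].
\end{equation}
By Fact~\ref{fact:poisson}, the positive sizes of all points form a Poisson process. Its largest point is $V$, so it has no point above $a$ with probability $a$. Its intensity is therefore $dz/z$, and the sum $\hat Z$ of the sizes exceeding $1-\mu$ is a copy of $Z_\mu$.

\emph{Comparison.} Since $\Pr[J=j\mid U_j]=x_j$,
\[
\E[g'(y)\,y]=\sum_j\E[h_j(U_j)\,x_j]=\sum_j\E\big[h_j(U_j)\,\ind[J=j]\big]
\le\E\big[H\,\ind[J\ne\perp]\big]\le\E\big[H\,\ind[V>1-\mu]\big].
\]
The last step holds because both events have probability $\mu$, and $H$ takes its largest values on the second.

On the other hand, adding a point $z$ to $\Pi_j$ replaces $U_j$ by $\max(U_j,z)$, after which $g'(y)$ has mean $\E[h_j(\max(U_j,z))]\ge h_j(z)$. The Mecke formula and~\eqref{eq:size} now give
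\begin{align*}
\E[g'(y)\,\hat Z]&\ge\sum_j\int_0^1h_j(z)\,\ind[\sigma_j(z)>1-\mu]\,\sigma_j(z)\,\frac{dz}{z}\\
&=\sum_j\E\big[h_j(U_j)\,\ind[V>1-\mu]\,\ind[j\text{ wins}]\big]=\E\big[H\,\ind[V>1-\mu]\big].\qedhere
\end{align*}
\end{proof}

\subsection{The Worst Case for the Independent Estimator}

We first show that $\mu=1$ is the worst mean.

\begin{lemma}\label{lem:mean}
If $g(0)=0$, then $\E[g(Z_\mu)]\le\mu\E[g(Z)]$ for all $\mu\in[0,1]$.
\end{lemma}

\begin{proof}
Let $T_z$ be the sum of the points of $\Pi$ above $z$, and let $T_z^+$ be $T_z$ plus the largest point below $z$. Adding the points in decreasing order writes $g(Z_\mu)$ as the sum of $g(T_z+z)-g(T_z)$ over the points $z>1-\mu$. By the Mecke formula,
\[
\E[g(Z_\mu)]=\int_{1-\mu}^1\E\left[\frac{g(T_z+z)-g(T_z)}{z}\right]dz=\int_{1-\mu}^1\E[g'(T_z^+)]\,dz,
\]
because $T_z^+-T_z$ is uniform on $(0,z)$ and independent of $T_z$. As $z$ decreases, $T_z^+$ includes more points, so the last integrand is nonincreasing in $z$. Its average over $(1-\mu,1)$ is thus at most its average over $(0,1)$, which is $\E[g(Z)]$.
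\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noniid}]
Let $f$ be $\min(y,1)$ or $p$. Lemmas~\ref{lem:coupling} and~\ref{lem:mean} with $g=-f$ show that the independent estimator satisfies
\[
\E[f(y)]\ge\E[f(Z_\mu)]\ge\mu\E[f(Z)].
\]
By Fact~\ref{fact:dickman}, $\E[\min(Z,1)]=1-e^{-\gamma}\int_0^1(1-y)\,dy=1-e^{-\gamma}/2$. By Lemma~\ref{lem:dickman}, $\E[p(Z)]>0.666$. Together with~\eqref{eq:goal}, this proves both guarantees.

For optimality, take a single offline vertex $u$ of weight $1$. Let $B_j$ indicate that $v_j$ is adjacent to $u$, with $\Pr[B_j=1]=1/j$, and let $\opt$ match $u$ to its last neighbor. Then $\mu=1$. The event $J=j$ does not depend on the earlier types, so for every $S$ with $j\in S\subseteq[j]$,
\[
X_j^S=B_j\prod_{i=j+1}^n\left(1-\frac1i\right)=\frac jnB_j.
\]
All subset-resampling estimators and their convex combinations therefore give the same load $y=\frac1n\sum_jjB_j$. This sum is well known to converge to $Z$ in distribution (see, e.g.,~\cite{BG}). Indeed, for $\lambda\ge0$,
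\[
\E[e^{-\lambda y}]=\prod_{j=1}^n\left(1-\frac{1-e^{-\lambda j/n}}{j}\right)\longrightarrow\exp\left(-\int_0^1\frac{1-e^{-\lambda z}}{z}\,dz\right)=\E[e^{-\lambda Z}],
\]
since the subtracted terms are at most $\lambda/n$ and form a Riemann sum. As $f$ is bounded and continuous, $\E[f(y)]\to\E[f(Z)]$. Hence none of these estimators has a better constant than $\E[f(Z)]$.
\end{proof}

\begin{remark}
The example does not depend on how ties are broken. Give each $v_j$ a private offline neighbor of weight $\delta/j$, where $0<\delta<1$. Then the optimum must match $u$ to its last neighbor, and the added weight vanishes as $\delta\to0$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGKM} G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. In \emph{SODA}, 2011.

\bibitem{Arratia} R.~Arratia. On the central role of scale invariant Poisson processes on $(0,\infty)$. In \emph{Microsurveys in Discrete Probability}, AMS, 1998. arXiv:1611.05572.

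\bibitem{ABT} R.~Arratia, A.~D. Barbour, and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. EMS, 2003.

\bibitem{BG} C.~Bhattacharjee and L.~Goldstein. Dickman approximation in simulation, summations and perpetuities. \emph{Bernoulli}, 2019. arXiv:1706.08192.

\bibitem{Border} K.~C. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 1991.

\bibitem{CHS} Z.~Chen, Z.~Huang, and E.~Sun. Stochastic online correlated selection. In \emph{FOCS}, 2024. arXiv:2408.12524.

\bibitem{DFM} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.

\bibitem{FMMM} J.~Feldman, A.~Mehta, V.~Mirrokni, and S.~Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.

\bibitem{GKS} B.~Gamlath, S.~Kale, and O.~Svensson. Beating greedy for stochastic bipartite matching. In \emph{SODA}, 2019.

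\bibitem{Gao} R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong. Improved online correlated selection. In \emph{FOCS}, 2021.

\bibitem{HS} Z.~Huang and X.~Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. In \emph{STOC}, 2021. arXiv:2103.13024.

\bibitem{HSY} Z.~Huang, X.~Shu, and S.~Yan. The power of multiple choices in online stochastic matching. In \emph{STOC}, 2022. arXiv:2203.02883.

\bibitem{JL} P.~Jaillet and X.~Lu. Online stochastic matching: New algorithms with better bounds. \emph{Mathematics of Operations Research}, 2014.

\bibitem{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MGS} V.~H. Manshadi, S.~Oveis Gharan, and A.~Saberi. Online stochastic matching: Online actions based on offline statistics. \emph{Mathematics of Operations Research}, 2012.

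\bibitem{Resnick} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.

\bibitem{Scarf} H.~Scarf. A min-max solution of an inventory problem. In \emph{Studies in the Mathematical Theory of Inventory and Production}, Stanford University Press, 1958.

\bibitem{TWW} Z.~G. Tang, H.~Wu, and J.~Wu. (Fractional) online stochastic matching via fine-grained offline statistics. In \emph{STOC}, 2022. arXiv:2204.06851.

\end{thebibliography}

\appendix

\section{Numerical Estimates for the Rounding Function}\label{app:num}

Recall that $q=1-p=e^{-\psi}$ is convex and decreasing. Let $Q(y)=1.031-1.185y+0.35y^2$. In the table below, the values of $q$ and $\rho q$ are upper bounds and those of $Q$ are exact.

\begin{center}\small
\begin{tabular}{c|ccccccccccc}
$y$&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0\\
\hline
$q=\rho q$&1&.9002&.8014&.7049&.6118&.5235&.4411&.3656&.2978&.2381&.1867\\
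$Q$&1.031&.916&.808&.707&.613&.526&.446&.373&.307&.248&.196
\end{tabular}

\medskip
\begin{tabular}{c|cccccccccc}
$y$&1.1&1.2&1.3&1.4&1.5&1.6&1.7&1.8&1.9&2.0\\
\hline
$q$&.1434&.1077&.0791&.0567&.0397&.0271&.0180&.0116&.0073&.0044\\
$\rho q$&.1298&.0881&.0584&.0377&.0237&.0144&.0085&.0048&.0027&.0014\\
$Q$&.151&.113&.082&.058&.041&.031&.028&.032&.043&.061
\end{tabular}
\end{center}

\begin{lemma}\label{lem:quad}
For all $y\ge0$, we have $q(y)\le Q(y)$ and $q(y)\le1-y+0.27y^2$.
\end{lemma}

\begin{proof}
At every tabulated point, $Q-q\ge0.001$. Since $(Q-q)''\le0.7$, between consecutive points we have $Q-q\ge0.001-0.7\cdot(0.1)^2/8>0$. Beyond $2$, both quadratics increase while $q$ decreases. It remains to prove the second inequality on $[0,2]$.

On $[0.2,2]$ it follows from the first, because the difference $-0.031+0.185y-0.08y^2$ of the two quadratics is concave and positive at both ends. On $[0,0.2]$ it follows from $q(0)=1$, $q'(0)=-1$, and $q''\le(\psi')^2-1\le1.23^2-1<0.54$.
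\end{proof}

\begin{lemma}\label{lem:dickman}
$\E[p(Z)]>0.666$.
\end{lemma}

\begin{proof}
On each of $[0,1]$ and $[1,2]$, the function $\rho q$ is a product of positive, nonincreasing, convex functions, so it is convex. The trapezoidal rule therefore gives an upper bound, and the table yields
\[
\int_0^2\rho q\le0.1\,(0.5+5.0711+0.3681+0.0007)<0.594.
\]
On $[2,\infty)$ we have $\psi'\ge3$ and $\rho\le\rho(2)$, so $\int_2^\infty\rho q\le\rho(2)q(2)/3<0.0005$. Since $e^{-\gamma}<0.5615$, Fact~\ref{fact:dickman} gives $\E[q(Z)]<0.5615\cdot0.5945<0.334$.
\end{proof}

\end{document}
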